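\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\EGH}{\mathrm{EGH}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\x}{\mathsf{x}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of EGH for fast-growing degrees]{A short proof of the Eisenbud-Green-Harris conjecture for fast-growing degree sequences}
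\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D40, 13A02, 13C40, 13H10}
\keywords{Hilbert function, lex-plus-power ideal, regular sequence, Gorenstein ring}

\begin{document}

\begin{abstract}
Caviglia and De Stefani proved that the Eisenbud-Green-Harris conjecture holds, over any field, for regular sequences whose degrees satisfy $d_i \geq \sum_{j<i}(d_j-1)$. We give a short proof of their theorem and of its inductive refinement. The single degree that escapes the earlier method of Caviglia and Maclagan is settled by an elementary lemma on subspaces of a one-dimensional Gorenstein ring. Beyond textbook facts about complete intersections, we use only the Clements-Lindstr\"om theorem.
\end{abstract}

\maketitle

\section{Introduction}

Macaulay showed that every homogeneous ideal in a polynomial ring shares its Hilbert function with a lexicographic ideal, and Clements and Lindstr\"om \cite{CL} extended this to polynomial rings modulo powers of the variables. Motivated by Castelnuovo theory and by the Cayley-Bacharach theorem, Eisenbud, Green and Harris \cite{EGH,EGH_CB} proposed that these powers may be replaced by any regular sequence. In its current form their conjecture (EGH for short) predicts that a homogeneous ideal containing a regular sequence of degrees $d_1\leq\dots\leq d_h$ has the Hilbert function of a lex-plus-power (LPP) ideal, namely the sum of $(x_1^{d_1},\dots,x_h^{d_h})$ and a lexicographic ideal.

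Two recent preprints \cite{O1,O2} establish the conjecture in characteristic zero; we make no use of them. Over an arbitrary field the available results are partial, and we refer to \cite{CDSS} for a survey. Some restrict the shape of the forms, as in the case of products of linear forms \cite{A}. Others restrict only the degrees: they include two forms \cite{Richert}, five quadrics \cite{GuHo}, and the sequences with $d_i>\sum_{j<i}(d_j-1)$ treated by Caviglia and Maclagan \cite{CM}. Caviglia and De Stefani \cite{CDS} showed that equality may be allowed in the last condition. The purpose of this note is to give a short proof of their result.

\begin{theoremx}[{\cite[Theorem A]{CDS}}; see Corollary \ref{cor main}]\label{thm A}
Let $\kk$ be any field, and let $d_1\leq\dots\leq d_h$ be positive integers with $d_i\geq\sum_{j=1}^{i-1}(d_j-1)$ for every $i\geq 3$. If a homogeneous ideal of $\kk[x_1,\dots,x_n]$ contains a regular sequence of these degrees, then it has the Hilbert function of an LPP ideal containing $(x_1^{d_1},\dots,x_h^{d_h})$.
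\end{theoremx}

We also obtain the stronger inductive statement \cite[Theorem 3.6]{CDS}, in which only $d_h$ is required to be large and the conjecture is assumed for an Artinian reduction of the first $h-1$ forms (see Theorem \ref{thm main}).

The outline of the argument is that of \cite{CM}, and we reprove the needed steps in Section \ref{sec prelim}. One reduces to $h=n$, deals with the low degrees by induction, and with the high degrees by Gorenstein duality. What remains is the growth from degree $s-1$ to degree $s$, when $d_n$ equals $s=\sum_{i<n}(d_i-1)$. This step is the substance of \cite{CDS}. There it is carried out by linking through a second complete intersection, applying the inductive hypothesis to the link, passing through five auxiliary monomial ideals, and distinguishing several cases, the last of which needs Gotzmann's persistence theorem. Another proof of the theorem has been published by Abedelfatah \cite{A2}. We have not been able to consult its text, so our comparison is with \cite{CDS} only, and some of our steps may have counterparts in \cite{A2}.

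Our starting point is that in the critical degree the conjecture asks for very little: a nonzero proper subspace of degree $s-1$ of the complete intersection has to gain one dimension when multiplied by the linear forms. We prove this in the one-dimensional ring defined by the first $n-1$ forms, by taking a smallest counterexample and producing a smaller one (Lemma \ref{lem growth}). This step involves no linkage, lexicographic ideal or persistence theorem, and it does not use the inductive hypothesis. We keep from \cite{CDS} the distinction according to whether or not the last form lies in the ideal generated by the subspace. Our way of shrinking a counterexample, by intersecting it with a multiplicative translate of itself, is a familiar device of additive combinatorics. In particular, the lemma is a relative of the linear version of Vosper's theorem due to Bachoc, Serra and Z\'emor \cite{BSZ}, which concerns field extensions.

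For a concrete instance, let $I\subseteq S=\kk[x_1,x_2,x_3]$ contain a regular sequence of degrees $(4,5,7)$. The complete intersection has dimension $19$ in both degrees $6$ and $7$. All that has to be added to \cite{CM} is that $0<\HF(S/I;6)<19$ forces $\HF(S/I;7)<\HF(S/I;6)$.

\section{Preliminaries}\label{sec prelim}

Let $S=\kk[x_1,\dots,x_n]$ be standard graded, with the lexicographic order given by $x_1>\dots>x_n$. The symbol $\dim$ always denotes dimension over $\kk$, and $\HF(M;j)=\dim M_j$. If $U$ and $V$ are subspaces of a $\kk$-algebra, then $UV$ is the span of their products, and $(V)$ is the ideal generated by $V$.

Let $\dd=(d_1,\dots,d_h)$ with $1\leq d_1\leq\dots\leq d_h$, and let $\f=(f_1,\dots,f_h)$ be generated by a regular sequence of forms with $\deg f_i=d_i$. Throughout, we write
\[
(\x^\dd)=(x_1^{d_1},\dots,x_h^{d_h}),\qquad A=S/\f,\qquad B=S/(\x^\dd).
\]
The rings $A$ and $B$ are Gorenstein of Krull dimension $n-h$, and they have the same Hilbert function. If $\ell$ is a linear nonzerodivisor on $A$, we regard $A/(\ell)$ as a complete intersection of degrees $\dd$ in $n-1$ variables. An \emph{Artinian reduction} of $A$ is its quotient by a regular sequence of $n-h$ linear forms; one exists whenever $\kk$ is infinite.

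A \emph{lex-segment} of $B_j$ is the span of the $c$ largest nonzero monomials of $B_j$, for some $c\geq 0$. Thus the lex-segments of $B_j$ form a chain, with one member of each dimension. A \emph{lex ideal} of $B$ is a homogeneous ideal whose components are lex-segments. The preimages in $S$ of these ideals are exactly the LPP ideals $(\x^\dd)+L$, with $L$ lexicographic. We quote the monomial case of the conjecture.

\begin{theorem}[Clements-Lindstr\"om \cite{CL}; see also {\cite[Section 2]{CM}}]\label{thm CL}
Every homogeneous ideal of $B$ has the Hilbert function of a lex ideal of $B$.
\end{theorem}

\begin{definition}
We say that $A$ \emph{satisfies} $\EGH$ if every homogeneous ideal of $A$ has the Hilbert function of a homogeneous ideal of $B$. For $j\geq0$, we say that $A$ \emph{satisfies} $\EGH(j)$ if for every subspace $V\subseteq A_j$ there is a subspace $V^*\subseteq B_j$ such that
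\[
\dim V^*=\dim V\qquad\text{and}\qquad \dim B_1V^*\leq\dim A_1V.
\]
\end{definition}

By Theorem \ref{thm CL}, the ring $A$ satisfies $\EGH$ precisely when the conjecture holds for all homogeneous ideals of $S$ containing $\f$.

\begin{remark}\label{rem field}
The ring $A$ satisfies $\EGH$ if and only if $A\otimes_\kk\kk(t)$ does. Indeed, monomial ideals have the same Hilbert function over every field, so it is enough to see that the same Hilbert functions of ideals occur in the two rings. Ideals of $A$ can be extended. Conversely, if $I$ is a homogeneous ideal of $A\otimes_\kk\kk(t)$, then $I_j\cap A_j[t]$ is a direct summand of the $\kk[t]$-module $A_j[t]$, the quotient being torsion-free. Setting $t=0$ in $I\cap A[t]$ therefore gives an ideal of $A$ with the Hilbert function of $I$. In view of this, \emph{we assume from now on that $\kk$ is infinite}.
\end{remark}

The next three lemmas are taken from \cite{CM}. We include proofs because we need them for one fixed regular sequence.

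\begin{lemma}\label{lem degreewise}
The ring $A$ satisfies $\EGH$ if and only if it satisfies $\EGH(j)$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Assume $\EGH$. Given $V\subseteq A_j$, take an ideal $J\subseteq B$ with the Hilbert function of $(V)$, and put $V^*=J_j$.

Conversely, let $I\subseteq A$ be a homogeneous ideal, and let $L_j\subseteq B_j$ be the lex-segment of dimension $\dim I_j$. Apply $\EGH(j)$ to $V=I_j$, and then Theorem \ref{thm CL} to $(V^*)$. The resulting lex ideal equals $L_j$ in degree $j$, and in degree $j+1$ it has dimension $\dim B_1V^*\leq\dim I_{j+1}$. Hence $B_1L_j\subseteq L_{j+1}$, and $\bigoplus_jL_j$ is an ideal.
\end{proof}

\begin{lemma}[{cf.\ \cite[Proposition 10]{CM}}]\label{lem lift}
Let $\ell$ be a linear nonzerodivisor on $A$. If $\ov A=A/(\ell)$ satisfies $\EGH$, then so does $A$.
\end{lemma}

\begin{proof}
Write $B=\ov B[x_n]$, where $\ov B=\kk[x_1,\dots,x_{n-1}]/(\x^\dd)$. Given a homogeneous ideal $I\subseteq A$, let $I^{(i)}$ be the image of $I:\ell^i$ in $\ov A$. The exact sequences
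\[
0\to \big(A/(I:\ell^{i+1})\big)(-1)\xrightarrow{\ \ell\ } A/(I:\ell^i)\to \ov A/I^{(i)}\to0
\]
give $\HF(A/I;j)=\sum_{i\geq0}\HF(\ov A/I^{(i)};j-i)$. Let $L^{(i)}\subseteq\ov B$ be the lex ideal with the Hilbert function of $I^{(i)}$. Since $I^{(i)}\subseteq I^{(i+1)}$, we have $L^{(i)}\subseteq L^{(i+1)}$. So $J=\bigoplus_{i\geq0}L^{(i)}x_n^i$ is an ideal of $B$, and $\HF(B/J;j)$ is given by the same sum.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 12]{CM}}]\label{lem dual}
Suppose that $h=n$, and put $\sigma=\sum_{k=1}^n(d_k-1)$. Let $i,j\geq0$ with $i+j=\sigma-1$. If $A$ satisfies $\EGH(i)$, then it satisfies $\EGH(j)$.
\end{lemma}

\begin{proof}
In both $A$ and $B$, multiplication into the socle pairs degrees $k$ and $\sigma-k$ perfectly; we write $\perp$ for orthogonal complements. Given $V\subseteq A_j$, let $U=(A_1V)^\perp\subseteq A_i$, and let $U^*\subseteq B_i$ be given by $\EGH(i)$. Since $V\subseteq(A_1U)^\perp$, we have $\dim V\leq\dim(B_1U^*)^\perp$. Choose $V^*\subseteq(B_1U^*)^\perp$ with $\dim V^*=\dim V$. Then $B_1V^*$ lies in $(U^*)^\perp$, whose dimension is $\dim U^\perp=\dim A_1V$.
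\end{proof}

\section{Main result}

Let $R$ be a standard graded Gorenstein $\kk$-algebra of Krull dimension one, and let $\ell\in R_1$ be a nonzerodivisor. Denote by $e$ the length of $R/(\ell)$ and by $s$ the degree of its socle, which is one-dimensional and is its last nonzero component. As $\dim R_j=\sum_{i\leq j}\HF(R/(\ell);i)$, we have
\begin{equation}\label{eq HF}
\dim R_{s-1}=e-1\qquad\text{and}\qquad\dim R_j=e\quad\text{for all }j\geq s.
\end{equation}

The first part of the following lemma is a form of the Cayley-Bacharach property (cf.\ \cite{DGO}). The second part is the heart of the proof.

\begin{lemma}\label{lem growth}
Let $V$ be a nonzero proper subspace of $R_{s-1}$.
\begin{enumerate}
\item We have $\dim R_1V\geq\dim V+1$.
\item If $\dim R_1\geq3$ and $R/(V)$ is Artinian, then $\dim R_1V\geq\dim V+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $R_1V$ contains $\ell V$, which has the same dimension as $V$. Write $V=\ell^aV'$ with $V'\subseteq R_{s-1-a}$ and $V'\not\subseteq(\ell)$. If $R_1V=\ell V$, then $R_1V'=\ell V'$. The image of $V'$ in $R/(\ell)$ is then a nonzero subspace of the socle in degree less than $s$, which is impossible.

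(2) Let $V$ be a counterexample of least dimension, and put $W=R_1V$. By (1), $\ell V$ is a hyperplane of $W$, so $\dim W<e$ by \eqref{eq HF}. If we had $R_1W=\ell W$, then $(V)_{s+i}=\ell^iW\neq R_{s+i}$ for all $i\geq0$, and $R/(V)$ would not be Artinian. Hence there is $y\in R_1$ with $yW\not\subseteq\ell W$. The space $\{w\in W\mid yw\in\ell W\}$ is then a proper subspace of $W$. It contains the hyperplane $\ell V$, and therefore
\begin{equation}\label{eq hyperplane}
\{w\in W\mid yw\in\ell W\}=\ell V.
\end{equation}

Now let $U=\{v\in V\mid yv\in\ell V\}$. This is the kernel of a linear map $V\to W/\ell V$, so $\dim U\geq\dim V-1$. Moreover $yR_1U\subseteq\ell R_1V=\ell W$, so \eqref{eq hyperplane} gives $R_1U\subseteq\ell V$. If $U\neq0$, then (1) yields
\[
\dim V\geq\dim R_1U\geq\dim U+1\geq\dim V.
\]
Thus $\dim R_1U=\dim U+1=\dim V$ and $R_1U=\ell V$. The ideal $(U)$ then contains the product of $(\ell)$ and $(V)$, so $R/(U)$ is Artinian, and $U$ is a smaller counterexample.

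It follows that $U=0$, and $V$ is spanned by a single form $v$. Since $R$ is Cohen-Macaulay of Krull dimension one and $R/(v)$ is Artinian, $v$ is a nonzerodivisor. But then $\dim R_1V=\dim R_1\geq3=\dim V+2$, a contradiction.
\end{proof}

We return to the rings $A$ and $B$, and write $\f'=(f_1,\dots,f_{h-1})$ and $\dd'=(d_1,\dots,d_{h-1})$. The next result takes care of the critical degree. Note that it does not assume $\EGH$ for $S/\f'$.

\begin{proposition}\label{prop critical}
Suppose that $h=n$ and that $d_n$ equals $s=\sum_{i=1}^{n-1}(d_i-1)$. Then $A$ satisfies $\EGH(s-1)$.
\end{proposition}

\begin{proof}
The ring $R=S/\f'$ is Gorenstein of Krull dimension one, and its Artinian reductions have socle degree $s$ and length $e=d_1\cdots d_{n-1}$. At least two of $d_1,\dots,d_{n-1}$ exceed $1$, for otherwise $s=d_{n-1}-1<d_n$. Hence $\dim R_1\geq3$. Observe also that $A_{s-1}=R_{s-1}$ and $A_s=R_s/\kk f_n$.

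Let $V\subseteq A_{s-1}$ have dimension $c$. If $V$ is $0$ or $A_{s-1}$, take $V^*$ to be $0$ or $B_{s-1}$. Otherwise $0<c<e-1$, and we claim that $\dim A_1V\geq c+1$. If $f_n\notin R_1V$, then $A_1V\cong R_1V$, and the claim is Lemma \ref{lem growth}(1). If $f_n\in R_1V$, then $R/(V)$ is a quotient of $A$, hence Artinian, and $\dim A_1V=\dim R_1V-1\geq c+1$ by Lemma \ref{lem growth}(2).

It remains to find $V^*\subseteq B_{s-1}$ of dimension $c$ with $\dim B_1V^*\leq c+1$. Write $B=C[x_n]/(x_n^s)$, where $C=\kk[x_1,\dots,x_{n-1}]/(\x^{\dd'})$. List the $e$ nonzero monomials of $C$ in order of non-increasing degree. The first $c+1$ of them span an ideal $J$ of $C$; one of them has degree $s$, and the others have smaller degree. So $V^*=\bigoplus_{i\leq s-1}J_i\,x_n^{s-1-i}$ has dimension $c$, while $B_1V^*$ lies in $\sum_{i\leq s}J_i\,x_n^{s-i}$, which has dimension at most $c+1$.
\end{proof}

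\begin{theorem}[{\cite[Theorem 3.6]{CDS}}]\label{thm main}
Suppose that some Artinian reduction of $S/\f'$ satisfies $\EGH$, and that $d_h\geq\sum_{i=1}^{h-1}(d_i-1)$. Then $A=S/\f$ satisfies $\EGH$.
\end{theorem}

\begin{proof}
Write the given reduction as $S/(\f'+(\Lambda))$, where $\Lambda\subseteq S_1$ has dimension $n-h+1$. As $A/\Lambda A$ is Artinian, $n-h$ general elements of $\Lambda$ form a regular sequence on $A$. By Lemma \ref{lem lift} we may factor them out, and this does not change the given reduction. So we may assume that $h=n$. By Lemma \ref{lem lift} again, $R=S/\f'$ satisfies $\EGH$.

Put $s=\sum_{i<n}(d_i-1)$, so that $A$ and $B$ have socle degree $\sigma=s+d_n-1$. By Lemma \ref{lem degreewise}, it suffices to check $\EGH(j)$ for each $j\geq0$.
\begin{itemize}
\item If $j\leq d_n-2$, then the maps $R\to A$ and $S/(\x^{\dd'})\to B$ are bijective in degrees $j$ and $j+1$. So $A$ inherits $\EGH(j)$ from $R$.
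\item If $s\leq j\leq\sigma-1$, then $0\leq\sigma-1-j\leq d_n-2$, and $\EGH(j)$ follows from the previous case and Lemma \ref{lem dual}.
\item If $j\geq\sigma$, then $B_{j+1}=0$ and there is nothing to prove.
\end{itemize}
Any other $j$ satisfies $d_n-1\leq j\leq s-1$. Since $d_n\geq s$, this means that $d_n=s$ and $j=s-1$, which is the case of Proposition \ref{prop critical}.
\end{proof}

Theorem \ref{thm A} now follows by induction.

\begin{corollary}\label{cor main}
If $d_i\geq\sum_{j=1}^{i-1}(d_j-1)$ for all $3\leq i\leq h$, then every homogeneous ideal of $S$ containing $\f$ has the Hilbert function of an LPP ideal containing $(\x^\dd)$.
\end{corollary}

\begin{proof}
The inequalities for $i=1,2$ hold automatically. We show by induction on $h$, for all $n$ at once, that $A$ satisfies $\EGH$. If $h=0$, then $A=B$. If $h>0$, then any Artinian reduction of $S/\f'$ is a complete intersection of degrees $\dd'$. It satisfies $\EGH$ by induction, so Theorem \ref{thm main} applies. Theorem \ref{thm CL} then provides the LPP ideal.
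\end{proof}

\end{document}
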